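\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Fq}{{\mathbf{F}_q}}
\newcommand{\Fqt}{{\mathbf{F}^\times_q}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\newcommand{\what}{\widehat}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Kl}{Kl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rankin--Selberg coefficients in arithmetic progressions via additive twists}
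\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic or Maass Hecke cusp form of level one. Kowalski, Lin
and Michel showed that if $f$ satisfies the Ramanujan--Petersson conjecture,
then $\lambda_f(n)^2$ has level of distribution $2/5+1/260$ to prime moduli.
We give a short proof from the $\GL_3$ Voronoi formula, the Rankin--Selberg
bound and Weil's bound for classical Kloosterman sums. It is unconditional and
gives the level $2/5+1/185$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime, $a$ an integer coprime to $q$, and $V$ a smooth function
with compact support in $\Rr_{>0}$. The discrepancy of an arithmetic function
$g$ in the class $a\mods q$ is
$$
\Delta(g,X,a;q)=\sum_{n\equiv a\mods q}g(n)V\Bigl(\frac nX\Bigr)
-\frac1{\varphi(q)}\sum_{(n,q)=1}g(n)V\Bigl(\frac nX\Bigr).
$$
We say that $g$ has \emph{level of distribution} $\theta$ if for every
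$\eta>0$ there is $\delta>0$ such that $\Delta(g,X,a;q)\ll (X/q)^{1-\delta}$,
uniformly in $a$ and in $q\leq X^{\theta-\eta}$.

For the coefficients of an automorphic $L$-function of degree $d$, the
functional equations of the character twists lead to the level $2/(d+1)$. In
degree $3$ this was exceeded by Friedlander and Iwaniec \cite{FI} for the
ternary divisor function, and by Kowalski, Michel and Sawin \cite{KMS} for
$1\star\lambda_f$.

\subsection{Rankin--Selberg coefficients}

In degree $4$, following Huang's work \cite{Huang} on the Rankin--Selberg
problem, Kowalski, Lin and Michel \cite{KLM} proved that $\lambda_f(n)^2$ has
level of distribution
$$
\theta_f=\frac{21}{52(1+4\varpi_f)}\leq\frac25+\frac1{260}
$$
whenever $|\lambda_f(n)|\leq n^{\varpi_f+o(1)}$. The purpose of this note is to
give a simpler proof of their theorem. The argument happens to yield a little
more.

\begin{theorem}\label{th1}
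Let $f$ be a holomorphic or Maass Hecke cusp form of level one, with Hecke
eigenvalues $\lambda_f(n)$, and let $\eta>0$. For $X\geq1$, every prime
$q\leq X^{15/37-\eta}$ and every $a$ coprime to $q$, we have
$$
\Delta(\lambda_f^2,X,a;q)\ll_{f,V,\eta}(X/q)^{1-\eta/2}.
$$
\end{theorem}

\begin{remark}
Since $15/37=2/5+1/185>\theta_f$, this contains the main theorem of \cite{KLM}
for every value of $\varpi_f$. The number $15/37$ already appears in
\cite[\S3.1]{KLM}, as the limit of the method used there. For prime power
moduli, see Zhu \cite{Zhu}.
\end{remark}

\subsection{Convolutions with a factor of degree three}

As in \cite{Huang,KLM}, the starting point is that $\zeta(s)$ divides the
Rankin--Selberg $L$-function. We deduce Theorem \ref{th1} from the following
statement.

\begin{theorem}\label{th2}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_{3,\Qq}$ of
conductor $1$, with $L(\pi,s)=\sum\lambda_\pi(m)m^{-s}$. Let $\gamma(d)$ be
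complex numbers of modulus at most $1$, and put
$$
g(n)=\sum_{d^2lm=n}\gamma(d)\lambda_\pi(m).
$$
For $q$ prime, $(a,q)=1$, $X\geq q^{37/15}$ and $\eps>0$, we have
$$
\Delta(g,X,a;q)\ll_{\pi,V,\eps}\frac{X^{1+\eps}}q\Bigl(\frac{q^{37/15}}X\Bigr)^{1/4}.
$$
\end{theorem}

When $\gamma$ is the characteristic function of $\{1\}$, this says that
$1\star\lambda_\pi$ has level of distribution $15/37$, which contains the
second theorem of \cite{KLM}.

\subsection{Mean squares of additive twists}

The proof in \cite{KLM} first applies a functional equation of degree $4$. This
produces bilinear sums of hyper-Kloosterman sums, which are estimated, according
to the range, by Deligne's bounds for $\Kl_3$ and $\Kl_4$, by the
sheaf-theoretic bounds for sums of products of \cite{FKM}, or by the theorem of
Kowalski, Lin, Michel and Sawin \cite{KLMS} on periodic twists of $\GL_3$
forms.

We use none of these results. We expand the congruence on $m$ into additive
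characters and apply the Cauchy--Schwarz inequality, which leaves the mean
square over $b\mods q$ of
$$
\sum_{m\asymp M}\lambda_\pi(m)e(bm/q).
$$
Orthogonality and the Voronoi formula bound this well enough unless $M$ is close
to $q^{3/2}$. In that range we observe that almost every $b/q$ is close to many
fractions $u/c$ whose denominator has a divisor of size $q^{2/3}$, and that the
Voronoi kernels of fractions sharing such a divisor are nearly orthogonal. The
few remaining $b$ are handled by Weil's bound.

This last step owes its mechanism to the method of Holowinsky and Nelson
\cite{HN}, which simplified Munshi's \cite{Mun15} and was extended in
\cite{KLMS}. From there we take the ratios $p\,\ov{rl}\mods q$, the passage to
the modulus $rl$, and the correlation of Kloosterman sums with $r$ fixed. Here
positivity and an exceptional set replace the amplification identity of those
papers. The covering by overlapping approximations is in the spirit of Jutila's
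circle method \cite{Jutila}, which Munshi \cite{Mun13} used with factorable
moduli. In the archimedean aspect, a second moment of degree three was applied
to the Rankin--Selberg problem by Pal \cite{Pal}.

\section{Proof of Theorem \ref{th1}}

Assume Theorem \ref{th2}. A form of level one is not dihedral, so
$\pi=\sym_2f$ is cuspidal of conductor $1$, by Gelbart and Jacquet \cite{GJ}.
The identity
$$
\sum_{n\geq1}\frac{\lambda_f(n)^2}{n^s}=\frac{\zeta(s)L(\sym_2f,s)}{\zeta(2s)}
$$
shows that $\lambda_f^2$ is the function $g$ attached to $\pi$ and to the
M\"obius function $\gamma=\mu$. If $q\leq X^{15/37-\eta}$, then
$(q^{37/15}/X)^{1/4}\leq X^{-37\eta/60}$, and Theorem \ref{th1} follows on
taking $\eps=\eta/10$.

\section{Proof of Theorem \ref{th2}}

A \emph{weight} is a smooth function supported in a fixed compact subset of
$\Rr_{>0}$, depending only on $V$. We write $A\lesssim B$ if
$A\ll X^\eps B$ for every $\eps>0$, with a constant depending only on $\eps$,
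$\pi$, $V$ and on bounds for the first $O_\eps(1)$ derivatives of the weights
involved. We put $e(x)=e^{2\pi ix}$ and
$$
\what W(y)=\int_\Rr W(x)e(-xy)\,dx,\quad
\widetilde W(s)=\int_0^\infty W(x)x^{s-1}dx,\quad
S(u,n;c)=\sum_{\substack{x\mods c\\(x,c)=1}}e\Bigl(\frac{u\bar x+nx}c\Bigr).
$$
Weil's bound \cite{Weil} states that $|S(u,n;p)|\leq2p^{1/2}$ for primes
$p\nmid u$. For smooth compactly supported $W$, the decay of $\what W$ gives
\begin{equation}\label{decay}
z\sum_{h\neq0}|\what W(hz)|\ll1\qquad\text{uniformly for }z>0.
\end{equation}

Set $B=X/q$ and $Z=(X/q^{37/15})^{1/4}\geq1$. We must show that
$\Delta(g,X,a;q)\lesssim B/Z$. Note that
\begin{equation}\label{BZ}
q^{22/15}=B/Z^4,\qquad X^{1/2}\leq B^{1/2}q^{11/15}=B/Z^2.
\end{equation}

Split the sum over $d$ into dyadic ranges $D\leq d<2D$, and localize $m\asymp M$
by a smooth dyadic partition of unity. Then $d^2l\asymp K:=X/M$. We record this
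by a redundant smooth cutoff, and separate the variables by
$V(x)=\frac1{2\pi}\int\widetilde V(it)x^{-it}dt$. We are left with sums
$$
\Sigma=\sum_{m\geq1}\lambda_\pi(m)F(m)W\Bigl(\frac mM\Bigr),
$$
where $F$ is the function on $\Fq$ given by $F(0)=0$ and, for $x\in\Fqt$, by
$$
F(x)=A(x)-\frac1{q-1}\sum_{y\in\Fqt}A(y),\qquad
A(x)=\sum_{D\leq d<2D}\gamma(d)\sum_{\substack{l\geq1\\d^2lx\equiv a\mods q}}
U\Bigl(\frac{d^2l}K\Bigr).
$$
Here $U$ and $W$ are fixed weights multiplied by $x^{-it}$. As $\Sigma$ is
bilinear in $(U,W)$, a bound involving finitely many of their derivatives grows
at most polynomially in $t$, and $\widetilde V(it)$ absorbs this. It is
therefore enough to prove
\begin{equation}\label{goal}
\Sigma\lesssim B/Z
\end{equation}
for all weights $U,W$ and all $1\leq D,M\ll X$.

Define
$$
\what F(b)=q^{-1/2}\sum_{x\in\Fq}F(x)e\Bigl(-\frac{bx}q\Bigr),\qquad
T_W(\alpha)=\sum_{m\geq1}\lambda_\pi(m)e(\alpha m)W\Bigl(\frac mM\Bigr).
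$$
Since $\what F(0)=0$, Fourier inversion gives
\begin{equation}\label{fourier}
\Sigma=q^{-1/2}\sum_{b\in\Fqt}\what F(b)\,T_W(b/q).
\end{equation}
We estimate the two factors separately. Norms are taken with respect to counting
measure, so that $\|\what F\|_2=\|F\|_2$.

\begin{lemma}\label{lemF}
We have
$$
\|\what F\|_\infty\ll D,\qquad \|F\|_2^2\ll K,\qquad
\|F\|_2^2\lesssim\frac KD\Bigl(1+\frac Kq\Bigr).
$$
\end{lemma}

\begin{proof}
Write $F=\sum_d\gamma(d)F_d$, where only $d$ coprime to $q$ contribute. Fix $d$,
put $\Lambda=K/d^2$, and for $h\in\Fq$ let
$$
\omega_h=\frac1q\sum_{l\geq1}U\Bigl(\frac l\Lambda\Bigr)e\Bigl(-\frac{hl}q\Bigr)
=\frac\Lambda q\sum_{h'\equiv h\mods q}\what U\Bigl(\frac{h'\Lambda}q\Bigr),
$$
the equality being Poisson summation. The first expression gives
$\omega_h\ll\Lambda/q$. The second, with \eqref{decay}, gives
$\sum_{h\neq0}|\omega_h|\ll1$. For $x\in\Fqt$ we have
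$$
F_d(x)=\sum_{h\in\Fqt}\omega_h\Bigl(e\Bigl(\frac{ah\,\ov{d^2x}}q\Bigr)+\frac1{q-1}\Bigr).
$$
Hence $\what F_d\ll1$ by Weil's bound. Subtracting the mean does not increase
the $L^2$ norm, so $\|F_d\|_2^2\leq q\sum_{h\neq0}|\omega_h|^2\ll K/d^2$. The
first two claims follow by the triangle inequality. For the third, we have
$\|F\|_2^2\leq\|A\|_2^2\leq\|A\|_1\|A\|_\infty$, where $\|A\|_1\ll K/D$ and, by
the divisor bound, $\|A\|_\infty\lesssim1+K/q$.
\end{proof}

The next statement is proved in Section \ref{secprop}.

\begin{proposition}\label{prop}
Let $q\leq X$ be prime, let $1\leq M\ll X$, and let $W$ be a weight.
\begin{enumerate}
\item[(a)] We have
$$
\sum_{b\in\Fqt}|T_W(b/q)|^2\lesssim qM+\min(M^2,q^3).
$$
\item[(b)] If $q^{4/3}\leq M\leq q^{5/3}$ and $1\leq Y\leq q^{1/10}$, there is a
set $E\subset\Fqt$ such that
$$
|E|\lesssim q/Y^2,\qquad
\sum_{b\in\Fqt\setminus E}|T_W(b/q)|^2\lesssim q^{2/3}M^{3/2}Y.
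$$
\end{enumerate}
\end{proposition}

Apply the Cauchy--Schwarz inequality to \eqref{fourier}. By (a) and the bound
$M\|F\|_2^2\ll X$, we get
\begin{equation}\label{CS}
\Sigma\lesssim X^{1/2}+q^{-1/2}\|F\|_2\min(M,q^{3/2}).
\end{equation}
The term $X^{1/2}$ is acceptable by \eqref{BZ}. We now distinguish three cases.

\subsection{The case $M\leq B/Z^2$}

Since $\|F\|_2^2\ll K$ and $K/q=B/M$, the second term of \eqref{CS} is
$\ll(BM)^{1/2}\leq B/Z$.

\subsection{The case $M>B/Z^2$ and $MD\geq q^{23/15}$}

The first inequality says that $K/q<Z^2$, so Lemma \ref{lemF} gives
\begin{equation}\label{F2}
q^{-1/2}\|F\|_2\lesssim Z\Bigl(\frac B{MD}\Bigr)^{1/2}.
\end{equation}
The second term of \eqref{CS} is thus
$\lesssim ZB^{1/2}q^{3/2-23/30}=ZB^{1/2}q^{11/15}=B/Z$.

\subsection{The case $M>B/Z^2$ and $MD<q^{23/15}$}

The bound \eqref{F2} still holds. By \eqref{BZ} we have
$q^{22/15}<M<q^{23/15}$, and hence $D<q^{1/15}$. So (b) applies with
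$Y=Dq^{1/30}$. By the Cauchy--Schwarz inequality and (a), the terms $b\in E$
contribute to \eqref{fourier}
$$
\lesssim q^{-1/2}\|\what F\|_\infty|E|^{1/2}q^{3/2}\lesssim\frac{Dq^{3/2}}Y
=q^{22/15}\leq B/Z.
$$
The other terms contribute
$$
\lesssim Z\Bigl(\frac B{MD}\Bigr)^{1/2}\bigl(q^{2/3}M^{3/2}Y\bigr)^{1/2}
=ZB^{1/2}q^{7/20}M^{1/4}\leq ZB^{1/2}q^{11/15}=B/Z.
$$
This proves \eqref{goal} in all cases, and with it Theorem \ref{th2}.

\section{Proof of Proposition \ref{prop}}\label{secprop}

\subsection{The Voronoi formula}

The central character of $\pi$ is of the form $|\cdot|^{i\tau}$. Twisting it
away multiplies $\lambda_\pi(m)$ by an imaginary power of $m$, which can be
absorbed in $W$, so we assume that it is trivial. The Fourier--Whittaker
coefficients of $\pi$ are given by the Hecke relation
$$
\lambda(n,d)=\sum_{j\mid(n,d)}\mu(j)\ov{\lambda_\pi(n/j)}\lambda_\pi(d/j)
$$
(see \cite[Ch.~6]{Goldfeld}). We need two standard facts. The first is the
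Rankin--Selberg bound \cite{JS}
\begin{equation}\label{RS}
\sum_{m\leq x}|\lambda_\pi(m)|^2\ll x^{1+\eps},\qquad\text{whence}\qquad
\sum_{n,d\leq x}\frac{|\lambda(n,d)|^2}{nd}\ll x^\eps
\end{equation}
by the Hecke relation and the divisor bound. The second is the Voronoi formula
of Miller and Schmid (\cite[Th.~1.18]{MS}; see also \cite{IT}): for $(u,c)=1$,
$$
T_W(u/c)=c\sum_\pm\sum_{d\mid c}\sum_{n\geq1}\frac{\lambda(n,d)}{nd}
S\Bigl(\pm\bar u,n;\frac cd\Bigr)
\frac1{2\pi i}\int_{(\sigma)}G^\pm(s)\widetilde W(1-s)
\Bigl(\frac{nd^2M}{c^3}\Bigr)^{1-s}ds.
$$
Here $G^\pm(s)$ are fixed linear combinations of the ratios
$L_\infty(\widetilde\pi\otimes\mathrm{sgn}^\kappa,s)/
L_\infty(\pi\otimes\mathrm{sgn}^\kappa,1-s)$ for $\kappa=0,1$. They are
holomorphic for $\mathrm{Re}\,s\geq1/2$ by \cite{JS}, with polynomial growth in
vertical strips, so any $\sigma\geq1/2$ is allowed.

Let $1\leq C\leq q$ and $C\leq c\leq4C$, and put $N=X^\eps C^3/M$ with $\eps>0$
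arbitrarily small. Taking $\sigma$ large shows that the terms with $nd^2>N$
contribute $O(X^{-10})$. In the other terms we take $s=1/2+it$ and apply the
Cauchy--Schwarz inequality in $t$ and $d$. This gives
\begin{equation}\label{vor}
|T_W(u/c)|^2\lesssim\frac MC\sum_\pm\int_\Rr\sum_{d\mid c}\,
\Bigl|\sum_{n\leq N/d^2}\alpha_d(n)S\Bigl(\pm\bar u,n;\frac cd\Bigr)\Bigr|^2
\frac{dt}{1+t^2}+X^{-10},
\end{equation}
where $\alpha_d(n)=\lambda(n,d)n^{-1/2-it}$ for $1\leq n\leq N/d^2$. The right
side no longer involves $W$, and by \eqref{RS},
\begin{equation}\label{alpha}
\sum_{d\geq1}d^{-1}\|\alpha_d\|_2^2\lesssim1.
\end{equation}

\subsection{Proof of part (a)}

For any integer $s\geq1$ and any coefficients $\beta(n)$, orthogonality gives
\begin{equation}\label{orth}
\sum_{x\mods s}\Bigl|\sum_{1\leq n\leq y}\beta(n)e\Bigl(\frac{nx}s\Bigr)\Bigr|^2
\leq(s+y)\|\beta\|_2^2.
\end{equation}
With \eqref{RS}, this bounds the sum in (a) by $\lesssim qM+M^2$. Alternatively,
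use \eqref{vor} with $c=C=q$. Opening the Kloosterman sums, summing over
$v\mods q$ and applying \eqref{orth} with $s=q/d$, we find
$$
\sum_{v\mods q}\Bigl|\sum_{n\leq N/d^2}\alpha_d(n)S\Bigl(v,n;\frac qd\Bigr)\Bigr|^2
\leq q\Bigl(\frac qd+\frac N{d^2}\Bigr)\|\alpha_d\|_2^2.
$$
By \eqref{alpha}, the sum in (a) is therefore also
$\lesssim M(q+N)\lesssim qM+q^3$.

\subsection{Denominators with a common factor}

\begin{lemma}\label{lemgram}
Let $1\leq C\leq q$ and let $\rho$ be squarefree. Let $\mcA$ be a set of reduced
fractions $u/c\in[0,1)$ with $C\leq c\leq4C$, $\rho\mid c$ and
$(\rho,c/\rho)=1$. Then
$$
\sum_{u/c\in\mcA}|T_W(u/c)|^2\lesssim C^3+|\mcA|\,MC\rho^{-1/2}.
$$
The weight $W$ may vary with $u/c$, provided its derivatives are bounded
uniformly in $u/c$.
\end{lemma}

\begin{proof}
In \eqref{vor}, fix $t$, $d$ and the sign, say $+$, and put $N'=N/d^2$. Fix a
smooth compactly supported $w\geq0$ equal to $1$ on $[0,1]$. For two fractions
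$u_i/c_i\in\mcA$ with $d\mid c_i$, put $s_i=c_i/d$ and
$$
\Gamma=\sum_{n\in\Zz}w\Bigl(\frac n{N'}\Bigr)S(\bar u_1,n;s_1)\ov{S(\bar u_2,n;s_2)}.
$$
The norm of a Gram matrix is at most its largest absolute row sum. This gives
the Hal\'asz--Montgomery inequality in Bombieri's form \cite[Ch.~1]{Mont},
$$
\sum_{\substack{u/c\in\mcA\\d\mid c}}
\Bigl|\sum_{n\leq N'}\alpha_d(n)S\Bigl(\bar u,n;\frac cd\Bigr)\Bigr|^2
\leq\|\alpha_d\|_2^2\,\max_{u_1/c_1}\sum_{u_2/c_2}|\Gamma|.
$$
By \eqref{vor} and \eqref{alpha}, it is then enough to prove that
\begin{equation}\label{row}
\sum_{u_2/c_2}|\Gamma|\lesssim d^{-1}\bigl(NC+|\mcA|\,C^2\rho^{-1/2}\bigr).
\end{equation}
Let $s=\mathrm{lcm}(s_1,s_2)$. Opening the Kloosterman sums and applying Poisson
summation, we get
$$
\Gamma=N'\sum_{k\in\Zz}\what w\Bigl(\frac{kN'}s\Bigr)\mcC(k),\qquad
\mcC(k)=\sum_{x_1,x_2}e\Bigl(\frac{\ov{u_1x_1}}{s_1}-\frac{\ov{u_2x_2}}{s_2}\Bigr),
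$$
where $x_i$ runs over the units modulo $s_i$, subject to
$x_2s/s_2-x_1s/s_1\equiv k\mods s$.

For $k=0$ the congruence forces $s_1=s_2$ and $x_1=x_2$. Then $c_1=c_2$, and
$\mcC(0)$ is a Ramanujan sum of absolute value at most $(u_1-u_2,c_1)$. Summing
over $u_2$, we see that $k=0$ contributes $\lesssim N'C$ to \eqref{row}.

For $k\neq0$, factor $\mcC(k)$ over the primes $p\mid s$ by the Chinese remainder
theorem. In the factor at $p$, the variable with the smaller modulus determines
the other, so this factor is bounded by the $p$-part of $(s_1,s_2)$. We improve
on this when $p\nmid k$ and $p$ divides $\rho'=\rho/(\rho,d)$. Such a prime
divides each of $s_1,s_2$ exactly once. Writing $x_1s/s_1\equiv kx$ and
$x_2s/s_2\equiv k(x+1)\mods p$, the factor becomes
$$
\sum_{x\not\equiv0,-1\mods p}e\Bigl(\frac{v_1\bar x-v_2\ov{(x+1)}}p\Bigr)
=e\Bigl(-\frac{v_1+v_2}p\Bigr)S(v_2,v_1;p)-1
$$
for some units $v_1,v_2$. The equality comes from the substitution
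$z=1+\bar x$, for which $\ov{x+1}=1-\bar z$. By Weil's bound this factor is at
most $3p^{1/2}$ in absolute value. Therefore
$$
\mcC(k)\lesssim(s_1,s_2)\Bigl(\frac{(k,\rho')}{\rho'}\Bigr)^{1/2}.
$$
By \eqref{decay},
$$
N'\sum_{k\neq0}\Bigl|\what w\Bigl(\frac{kN'}s\Bigr)\Bigr|(k,\rho')
\leq\sum_{j\mid\rho'}jN'\sum_{k\neq0}\Bigl|\what w\Bigl(\frac{kjN'}s\Bigr)\Bigr|
\lesssim s.
$$
Since $\rho'\geq\rho/d$, the terms $k\neq0$ contribute
$\lesssim s_1s_2/\sqrt{\rho'}\ll C^2d^{-3/2}\rho^{-1/2}$ to each $\Gamma$. This
proves \eqref{row}.
\end{proof}

\subsection{Approximations with factorable denominators}

From now on $M$ and $Y$ are as in (b). We may assume that $q$ is large, since
otherwise $E=\Fqt$ will do. Put
$$
C=M^{1/2}Y,\qquad P=qC/M,\qquad R=q^{2/3},\qquad L=C/R.
$$
Then $L\geq1$, $P\geq q^{1/6}$, $2P<C\leq q^{14/15}$ and
$PL=q^{1/3}Y^2\leq q^{8/15}$. Call a pair $(c,p)$ \emph{admissible} if
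$c\in[C,4C]$ is an integer with a divisor in $[R,2R]$, and $p\in[P,2P]$ is a
prime not dividing $c$.

\begin{lemma}\label{lemcover}
There is a set $E\subset\Fqt$ with $|E|\lesssim q/Y^2$ such that every
$b\in\Fqt\setminus E$ satisfies $bc\equiv p\mods q$ for $\gtrsim Y^2$ admissible
pairs $(c,p)$.
\end{lemma}

\begin{proof}
Let $p$ run over the primes in $[P,2P]$ and $l$ over the integers in $[L,2L]$.
Fix a smooth $w\geq0$ of integral $1$ supported in $[1,2]$. For $b\in\Fqt$,
Poisson summation gives
$$
\nu(b):=\sum_{p,l}\ \sum_{\substack{r\in\Zz\\brl\equiv p\mods q}}w\Bigl(\frac rR\Bigr)
=\frac Rq\sum_{p,l}\sum_{h\in\Zz}\what w\Bigl(\frac{hR}q\Bigr)e\Bigl(\frac{hp\,\ov{bl}}q\Bigr).
$$
The contribution $\nu_0$ of $h=0$ is independent of $b$, and
$\nu_0\gg Y^2/\log q$. The terms with $|h|>H=q^{1/3+\eps}$ are negligible; we
take $\eps\leq1/15$. By orthogonality in the variable $\bar b$,
$$
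\sum_{b\in\Fqt}|\nu(b)-\nu_0|^2\ll1+\frac{R^2}q\,
\bigl|\{(h_i,p_i,l_i)_{i=1,2}:\ 0<|h_i|\leq H,\ h_1p_1l_2\equiv h_2p_2l_1\mods q\}\bigr|.
$$
Both sides of the congruence have absolute value at most $4HPL<q/2$. It is
therefore an equality, and has $\lesssim HPL$ solutions by the divisor bound. So
the left side is $\lesssim RPL=qY^2$, and $\nu(b)<\nu_0/2$ holds for
$\lesssim q/Y^2$ classes $b$.

Let $E$ consist of these classes and of the inverses of the positive integers up
to $4C/P$; there are at most $4M/q\ll q/Y^2$ of the latter. If $b\notin E$, then
$\nu(b)$ counts $\gtrsim Y^2$ triples $(p,l,r)$. None of them has $p\mid rl$,
for $b$ would then be the inverse of $rl/p\leq4C/P$. Each triple thus gives an
admissible pair $(rl,p)$, and by the divisor bound each pair arises
$\lesssim1$ times.
\end{proof}

\subsection{Proof of part (b)}

An admissible pair $(c,p)$ determines unique integers $0<b<q$ and $0<u<c$ with
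$bc-uq=p$. The fraction $u/c$ is reduced, because $p\nmid c$. It determines the
pair, because $p\equiv-uq\mods c$ and $0<p<c$. Since $b/q=u/c+p/(qc)$, we have
$$
T_W(b/q)=T_{W_{c,p}}(u/c),\qquad W_{c,p}(x)=W(x)e\Bigl(\frac{Mp}{qc}x\Bigr),
$$
and the derivatives of $W_{c,p}$ are bounded uniformly in $(c,p)$, as
$Mp/(qc)\leq2$. By Lemma \ref{lemcover} and positivity,
\begin{equation}\label{pos}
\sum_{b\in\Fqt\setminus E}|T_W(b/q)|^2\lesssim\frac1{Y^2}
\sum_{(c,p)\text{ admissible}}|T_{W_{c,p}}(u/c)|^2.
\end{equation}

For each $c$ that occurs, choose a divisor $r\in[R,2R]$. Let $c^\sharp$ be the
largest squarefull divisor of $c$, and put $\rho=(r,c/c^\sharp)$. Then $\rho$ is
squarefree, $(\rho,c/\rho)=1$ and $R/c^\sharp\leq\rho\leq2R$. Group the
fractions according to the value of $\rho$, and apply Lemma \ref{lemgram} to each
of the at most $2R$ groups. The sum on the right of \eqref{pos} is then
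$$
\lesssim RC^3+PMC\sum_{c\leq4C}\Bigl(\frac{c^\sharp}R\Bigr)^{1/2}
\lesssim RC^3+PMC^2R^{-1/2}=2q^{2/3}C^3.
$$
Here we used
$$
\sum_{c\leq x}(c^\sharp)^{1/2}\leq x\sum_{\substack{j\leq x\\j\text{ squarefull}}}j^{-1/2}
\ll x\log2x,
$$
which holds because there are $O(y^{1/2})$ squarefull integers up to $y$. Since
$C^3/Y^2=M^{3/2}Y$, part (b) follows. \qed

\begin{remark}
For $q^{4/3}\leq M\leq q^{5/3}$, Proposition \ref{prop} with
$Y=M^{1/6}q^{-2/9}$ and the Cauchy--Schwarz inequality give
$$
q^{-1/2}\sum_{b\in\Fqt}|T_W(b/q)|\ll q^{2/9+\eps}M^{5/6}.
$$
By Fourier inversion this recovers \cite[Th.~1.3]{KLMS} in that range, for a
fixed weight. The advantage of the mean square is that it lets the variables $l$
and $d$ stay inside the norm $\|F\|_2$. Keeping $l$ there accounts for the
exponent $15/37$, and keeping $d$ there removes the need for pointwise bounds on
$\lambda_f$.
\end{remark}

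\end{document}
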